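\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Matrices of constant rank at most six]{A short proof of the
classification of matrices of linear forms of constant rank at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manivel and Mir\'o-Roig determined the vector bundles attached to
indecomposable matrices of linear forms of constant rank at most six, starting
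from the known lists of globally generated bundles with $c_1\le 3$. We give a
short proof that uses no earlier classification. It is governed by one integer,
$m=c_2-\binom{c_1}{2}$. When $m\le 2$ the bundle is an exterior power of the
quotient bundle, whatever its rank. When $m\ge 3$, the positivity of Segre
classes leaves only Dr\'ezet bundles and one small monad on the plane.
\end{abstract}

\maketitle

Linear spaces of matrices whose nonzero members all have the same rank have been
studied since the work of Kronecker and Weierstrass on pencils. The ranks up to
three are covered by Atkinson \cite{At} and Eisenbud--Harris \cite{EH}. The use
of vector bundles and their Chern classes in this subject goes back to Sylvester
\cite{Sy} and Westwick \cite{We}.

Let $\PP^n=\PP(V)$ be the space of lines in a complex vector space $V$. A matrix
of linear forms of constant rank $e$ is a morphism
$\cO^{\oplus a}\ra\cO(1)^{\oplus b}$ of rank $e$ at every point of $\PP^n$. Its
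image is the \emph{associated bundle} $\cE$, and the matrix is called
\emph{indecomposable} when $\cE$ is. Transposition replaces $\cE$ by
$\cE^\vee(1)$. We say that a vector bundle $\cE$ is \emph{admissible} if $\cE$
and $\cE^\vee(1)$ are both globally generated. The associated bundles are
exactly the admissible ones.

Two kinds of bundles enter the classification. The first are the exterior powers
of the quotient bundle $Q=V\otimes\cO/\cO(-1)$. The second are the
\emph{Dr\'ezet bundles} $\cE_P$, given by
\begin{equation}\label{drezet}
0\ra\cO(-c)\ra P^\vee\otimes\cO\ra\cE_P\ra 0,
\end{equation}
where $P\subset S^cV^\vee$ is a space of forms without common zero. For
$P=S^2V^\vee$ on $\PP^2$ we get a homogeneous bundle of rank five, which we
denote by $\cD$. The following results are due to Manivel and Mir\'o-Roig
\cite[Theorems 1 and 2]{MM}.

\begin{theorem}\label{thm45}
Let $\cE$ be associated with an indecomposable matrix of linear forms of
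constant rank $e=4$ or $5$. Then $\cE$ or $\cE^\vee(1)$ is one of the following:
\begin{enumerate}
\item $(c_1=1)$ the bundle $Q$ on $\PP^e$;
\item $(c_1=2,\ e=4)$ the Dr\'ezet bundle $\cE_{q^\perp}$ on $\PP^2$, where
$q\in S^2V$ is a non-degenerate conic; it is unique up to automorphisms of the
plane;
\item $(c_1=2,\ e=5)$ the homogeneous Dr\'ezet bundle $\cD$ on $\PP^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm6}
Let $\cE$ be associated with an indecomposable matrix of linear forms of
constant rank $6$. Then $\cE$ or $\cE^\vee(1)$ is one of the following:
\begin{enumerate}
\item $(c_1=1)$ the bundle $Q$ on $\PP^6$;
\item $(c_1=2)$ a Dr\'ezet bundle $\cE_{N^\perp}$ on $\PP^3$, where
$N\subset S^2V$ is a net of quadrics;
\item $(c_1=3)$ the bundle $\wedge^2Q$ on $\PP^4$;
\item $(c_1=3)$ a Dr\'ezet bundle $\cE_P$ on $\PP^2$, where $P$ is the space of
cubics apolar to a quartic $f\in S^4V$;
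\item $(c_1=3)$ a non-split extension $0\ra Q\ra\cE\ra\cE_{q^\perp}\ra 0$ on
$\PP^2$, where the conic $q\in S^2V$ has rank two.
\end{enumerate}
\end{theorem}

The original proof takes as input the classification of uniform bundles of rank
at most $n+1$ (see \cite{El}), that of globally generated bundles with
$c_1\le 3$ \cite{SU,AM}, and bounds on the rank of uniform Steiner bundles
\cite{MaM1}. The resulting families are then examined in turn, by means of
liaison, the theorems of Macaulay, Gotzmann and Buchsbaum--Eisenbud, and
computations in coordinates. Marchesi and Mir\'o-Roig \cite{MaM2} later treated
rank seven, and pointed out that their method gives a more direct approach to
the lower ranks. It too relies on the classification of globally generated
bundles with $c_1\le 3$.

\medskip
The proof given here needs none of these results. Besides Riemann--Roch and
Serre duality, it uses the Thom--Porteous formula and the Beilinson spectral
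sequence. The idea is to sort admissible bundles by the integer
$$m=c_2(\cE)-\binom{c_1(\cE)}{2},$$
which is unchanged by transposition and by restriction to linear subspaces. The
key point is that $m\le 2$ forces $\cE$ to be a sum of exterior powers of $Q$
(Proposition \ref{small}). On the other hand $m\le\binom{c_1+1}{2}$, and equality
forces $\cE$ to be a Dr\'ezet bundle. For $c_1\le 2$ there is nothing in
between. For $c_1=3$ in rank six, one inequality on third Segre classes shows
that $m\ge 3$ can only happen on the plane, where $m$ is then $3,4,5$ or $6$.

We borrow from \cite{MM} the terminology, the use of Segre classes to count
generating sections, and the remark that in case (4) of Theorem \ref{thm6} the
twisted dual is again a Dr\'ezet bundle. The proof occupies Sections 1 to 5. As
a complement, Section 6 checks that every type occurs.

\section{Preliminaries}

\subsection{Generalities}
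Vector bundles on a line split, so we suppose that $n\ge 2$. For a vector bundle
$\cE$ on $\PP^n$ we always write
$$e=\operatorname{rk}\cE,\qquad c=c_1(\cE),\qquad \cF=\cE^\vee(1),$$
so that $c_1(\cF)=e-c$. We say that $\cE$ is \emph{$1$-uniform} if
$\cE_L\simeq\cO_L(1)^{\oplus c}\oplus\cO_L^{\oplus e-c}$ for every line $L$. The
next lemma is well known \cite{EM,MM}.

\begin{lemma}\label{basic}
An admissible bundle $\cE$ is $1$-uniform. If it is indecomposable and $e\ge 2$,
then $H^0(\cE(-1))=H^0(\cF(-1))=0$.
\end{lemma}

\begin{proof}
The summands of $\cE_L$ have degree $\ge 0$ since $\cE$ is globally generated,
and degree $\le 1$ since $\cF$ is. A nonzero element of
$H^0(\cF(-1))=\Hom(\cE,\cO)$ sends some global section of $\cE$ to a nonzero
constant, and so splits off a summand $\cO$. The same argument applies with
$\cE$ and $\cF$ exchanged.
\end{proof}

\subsection{Two classical tools}
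Let $h$ be the hyperplane class. We define the Segre classes by
$s(\cE)=\sum_{k\le n}s_k(\cE)h^k=c(\cE^\vee)^{-1}$.

\smallskip\noindent
{\bf (A)} \emph{General sections.} Let $\cE$ be globally generated and
$k\ge 1$. The scheme where $e+k-1$ general sections fail to generate $\cE$ is
empty or of pure codimension $k$, and for $k\le n$ its degree is $s_k(\cE)$.
Hence $s_k(\cE)\ge 0$, and $e+k-1$ sections generate $\cE$ if $s_k(\cE)=0$ or
if $k>n$. Likewise, when $e=n$, a general section vanishes on a finite scheme of
length $c_n(\cE)$. This is Kleiman transversality together with the
Thom--Porteous formula \cite[Chapter 14]{Fu}.

\smallskip\noindent
{\bf (B)} \emph{Beilinson's theorem.} For any vector bundle $\cE$ there is a
spectral sequence
$$E_1^{-j,i}=H^i(\cE(-j-1))\otimes\wedge^{n-j}Q,\qquad 0\le i,j\le n,$$
converging to $\cE$ in total degree zero and to $0$ in the other degrees.
Moreover the bundles $\wedge^pQ$ are simple, and
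$\Ext^1(\wedge^pQ,\wedge^{p'}Q)=0$ for all $p,p'$. See \cite{Be} and
\cite[II.3.1]{OSS}. We have applied the usual statement to $\cE(-1)$, and used
that $\Omega^j(j+1)=(\wedge^jQ)^\vee(1)\simeq\wedge^{n-j}Q$.

\subsection{The invariant $m$}
Factor the Chern polynomial of $\cE$ as $\prod_{i=1}^e(1+x_ih)$, with
$x_i\in\CC$. Passing to $\cF$ replaces $x_i$ by $1-x_i$. So the integer
$$m=c_2(\cE)-\binom c2=\frac12\sum_i x_i(1-x_i)$$
is the same for $\cE$, for $\cF$, and for their restrictions to linear subspaces
of dimension at least two.

\begin{lemma}\label{numbers}
Let $\cE$ be a vector bundle on $\PP^n$.
\begin{enumerate}
\item $s_2(\cE)=\binom{c+1}{2}-m$.
\item If $n\ge 3$, $e=6$ and $c=3$, then $s_3(\cE)+s_3(\cF)=20-8m$.
\item If $n=2$, the Euler characteristics of $\cE(-1)$, $\cE(-2)$, $\cE(-3)$ are
$c-m$, $-m$, $e-c-m$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_k=\sum_i x_i^k$, so that $p_1=c$ and $p_2=c-2m$. Since
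$s(\cE)=\prod_i(1-x_ih)^{-1}$, Newton's formulas read
$$2s_2=p_1^2+p_2,\qquad 6s_3=p_1^3+3p_1p_2+2p_3.$$
The first one is (1). The identity $x^3+(1-x)^3=1-3x(1-x)$ gives
$p_3(\cE)+p_3(\cF)=e-6m$. Under the hypotheses of (2) we deduce that
$$6\big(s_3(\cE)+s_3(\cF)\big)=2\big(27+9(3-2m)\big)+2(6-6m)=120-48m.$$
Finally, (3) follows from the Riemann--Roch formula on the plane,
$\chi(\cE(k))=\frac12\sum_i(x_i+k+1)(x_i+k+2)$.
\end{proof}

\section{Exterior powers of the quotient bundle}

The following statement involves no hypothesis on the rank.

\begin{prop}\label{small}
A $1$-uniform vector bundle with $m\le 2$ is a direct sum of bundles
$\wedge^pQ$, $0\le p\le n$.
\end{prop}

\begin{proof}
We first show, by induction on $n\ge 2$, that every such bundle $\cE$ satisfies
$h^1(\cE(-2))\le m$ and
\begin{equation}\label{regular}
H^i(\cE(k))=0\qquad\text{for } i\ge 1,\ k\ge -i.
\end{equation}
Let $\ell\in V^\vee$ be any nonzero linear form and $H$ its hyperplane. Then
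$\cE_H$ satisfies \eqref{regular}: by uniformity if $n=2$, and by induction if
$n\ge 3$. We use the sequences
$$0\ra\cE(k)\stackrel{\ell}{\longrightarrow}\cE(k+1)\ra\cE_H(k+1)\ra 0.$$

\emph{The case $i\ge 2$.} For $k\ge -i$ we have $H^{i-1}(\cE_H(k+1))=0$, so
$H^i(\cE(k))$ embeds into $H^i(\cE(k+1))$. By Serre vanishing all these groups
are zero. The same holds for $\cF$, which satisfies the same hypotheses.

\emph{The bound on $h^1(\cE(-2))$.} If $n=2$, then $\cE(-2)$ has no sections,
because it has none on any line, and we have just seen that its $H^2$ vanishes.
So $h^1(\cE(-2))=m$ by Lemma \ref{numbers}(3). If $n\ge 3$, then $H^1(\cE(-3))$
is dual to $H^{n-1}(\cF(1-n))$, which vanishes by the previous step. So
$H^1(\cE(-2))$ embeds into $H^1(\cE_H(-2))$, whose dimension is at most $m$ by
induction.

\emph{The case $i=1$.} For $k\ge -2$ we have $H^1(\cE_H(k+1))=0$, so every
nonzero $\ell$ maps $H^1(\cE(k))$ onto $H^1(\cE(k+1))$. It is therefore enough
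to show that $H^1(\cE(-1))=0$. If $\lambda$ were a nonzero linear form on this
space, the linear map
$$V^\vee\ra H^1(\cE(-2))^\vee,\qquad \ell\mapsto\lambda\circ\ell,$$
would be injective. This is impossible, since $\dim V\ge 3>m$. The induction is
complete.

\smallskip
Now apply (B). For $i>j$, the group $H^i(\cE(-j-1))$ vanishes by
\eqref{regular}. For $i<j$ it is dual to $H^{n-i}(\cF(j-n-1))$, which vanishes
by \eqref{regular} for $\cF$. The spectral sequence is thus concentrated in
total degree zero, and $\cE$ has a filtration whose quotients are sums of
exterior powers of $Q$. There is no $\Ext^1$ between these bundles, so the
filtration splits.
\end{proof}

\noindent{\it Remark.} The case $i\ge 2$ is the usual argument for
Castelnuovo--Mumford regularity \cite[Lecture 14]{Mu}, and the case $i=1$ uses
the elementary part of Hopf's lemma on bilinear maps. For the splitting type
$(1,0,\dots,0)$, uniform bundles were classified by Ellia \cite{El}; for
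admissible bundles with $c=1$, see also \cite[Theorem 2.4]{EH}.

\begin{coro}\label{wedge}
Let $\cE$ be admissible and indecomposable, of rank $4\le e\le 6$. If $m\le 2$,
then $\cE$ or $\cF$ is $Q$ on $\PP^e$ or $\wedge^2Q$ on $\PP^4$.
\end{coro}

\begin{proof}
We have $\cE=\wedge^pQ$ and $\cF=\wedge^{n-p}Q$, and we may suppose that
$2p\le n$. Then $\binom np=e$ leaves only $(n,p)=(e,1)$ and $(n,p)=(4,2)$.
\end{proof}

\section{Dr\'ezet bundles}

By (A) and Lemma \ref{numbers}(1), every admissible bundle satisfies
\begin{equation}\label{upper}
m\le\binom{c+1}{2}.
\end{equation}
In this section we describe the case of equality.

\subsection{A numerical characterization}

\begin{prop}\label{extremal}
Let $\cE$ be admissible and indecomposable, with $e\ge 2$ and
$m=\binom{c+1}{2}$. Then $\cE=\cE_P$ for a subspace $P\subset S^cV^\vee$ of
dimension $e+1$. Moreover $e\ge cn$.
\end{prop}

\begin{proof}
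Since $s_2(\cE)=0$, (A) provides a surjection $\cO^{\oplus e+1}\ra\cE$. Its
kernel is a line bundle, necessarily $\cO(-c)$, embedded by $e+1$ forms of
degree $c$ without common zero. A linear relation between them would give a
nonzero morphism $\cE\ra\cO$, which Lemma \ref{basic} excludes. So $\cE=\cE_P$,
where $P$ is their span. Dualizing \eqref{drezet} we obtain
\begin{equation}\label{syzygy}
0\ra\cF\ra P\otimes\cO(1)\ra\cO(c+1)\ra 0.
\end{equation}
Therefore $s(\cF)=(1-(c+1)h)(1-h)^{-e-1}$, and (A) gives
$$0\le s_n(\cF)=\binom{e+n}{n}-(c+1)\binom{e+n-1}{n-1}
=\frac{e-cn}{n}\binom{e+n-1}{n-1}.$$
Hence $e\ge cn$.
\end{proof}

\subsection{Apolarity on the plane}
Let $R=\bigoplus_jS^jV^\vee$. We regard $f\in S^dV$ as a linear form on $R_d$.
A form $g\in R_j$ is \emph{apolar} to $f$ if $f(gg')=0$ for all
$g'\in R_{d-j}$.

\begin{prop}\label{apolar}
In Proposition \ref{extremal}, suppose that $n=2$ and $e=2c\ge 4$. Then there is
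a tensor $f\in S^{2c-2}V$ such that $P$ is the space of forms of degree $c$
apolar to $f$, and no nonzero form of degree $c-1$ is apolar to $f$.
\end{prop}

\begin{proof}
Let $A=R/(P)$. By \eqref{syzygy} we have $A_j\simeq H^1(\cF(j-c-1))$. Since
$c_1(\cF)=c$, Proposition \ref{extremal} also applies to $\cF$, and gives
$$0\ra\cO(-c)\ra\cO^{\oplus 2c+1}\ra\cF\ra 0.$$
For $j\ge c-1$ the line bundle $\cO(j-c-1)$ has no higher cohomology, so
$$A_j\simeq H^1(\cF(j-c-1))\simeq H^2(\cO(j-2c-1))\simeq R_{2c-2-j}^\vee .$$
These isomorphisms commute with multiplication by elements of $R$. Let $f$ be
the projection $R_{2c-2}\ra A_{2c-2}\simeq\CC$. Then for $c-1\le j\le 2c-2$, the
class of $g\in R_j$ in $A_j$ corresponds to the linear form $g'\mapsto f(gg')$.
Thus $g$ belongs to the ideal $(P)$ if and only if it is apolar to $f$. Our two
claims are the cases $j=c$ and $j=c-1$.
\end{proof}

\section{Bundles with $c_1\le 2$ and the ranks four and five}

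\begin{prop}\label{ctwo}
Let $\cE$ be admissible and indecomposable, with $4\le e\le 6$, $c\le 2$ and
$m\ge 3$. Then $c=2$, and one of the following holds:
\begin{enumerate}
\item $e=4$, $n=2$ and $\cE=\cE_{q^\perp}$ for a non-degenerate $q\in S^2V$;
\item $e=5$, $n=2$ and $\cE=\cD$;
\item $e=6$, $n=3$ and $\cE=\cE_{N^\perp}$ for a net $N\subset S^2V$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{upper} we must have $c=2$ and $m=3$. So Proposition \ref{extremal}
gives $\cE=\cE_P$ with
$$2n+1\le e+1=\dim P\le\binom{n+2}{2}.$$
Hence $(e,n)$ is $(4,2)$, $(5,2)$ or $(6,3)$. In the first case, Proposition
\ref{apolar} shows that $P=q^\perp$ for a conic $q$ with no nonzero apolar
linear form, that is, a non-degenerate conic. In the second case $P=S^2V^\vee$.
In the third case $P$ has codimension three in $S^2V^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm45}]
Exchanging $\cE$ and $\cF$ if necessary, we may suppose that $2c\le e$, so
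$c\le 2$. Apply Corollary \ref{wedge} if $m\le 2$, and Proposition \ref{ctwo} if
$m\ge 3$. The uniqueness in (2) holds because all non-degenerate conics are
projectively equivalent.
\end{proof}

\section{Bundles with $c_1=3$ and the rank six}

In this section $\cE$ is admissible and indecomposable, with $e=6$, $c=3$ and
$m\ge 3$. The same is then true of $\cF$.

\subsection{Reduction to the plane}

\begin{lemma}\label{plane}
We have $n=2$, and $m=4$ or $6$. If $m=4$, then $\cE$ is the cohomology of a
monad
\begin{equation}\label{monad}
0\ra\cO\stackrel{\alpha}{\longrightarrow}Q^{\oplus 4}
\stackrel{\beta}{\longrightarrow}\wedge^2Q\ra 0.
\end{equation}
\end{lemma}

\begin{proof}
If $n\ge 3$, then (A) and Lemma \ref{numbers}(2) give $20-8m\ge 0$, which
contradicts $m\ge 3$. So $n=2$. Moreover $m\le 6$ by \eqref{upper}.

For $k=1,2,3$, both $H^0(\cE(-k))$ and $H^2(\cE(-k))=H^0(\cF(k-4))^\vee$ vanish
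by Lemma \ref{basic}. So the spectral sequence (B) is reduced to the row $i=1$,
whose terms are computed by Lemma \ref{numbers}(3). In other words, $\cE$ is the
cohomology of a monad
$$0\ra\cO^{\oplus m-3}\ra Q^{\oplus m}\ra(\wedge^2Q)^{\oplus m-3}\ra 0.$$
For $m=4$ this is \eqref{monad}. For $m=3$ we would get the decomposable bundle
$Q^{\oplus 3}$.

We exclude $m=5$ by the classical Cayley--Bacharach argument. By (A) there is an
exact sequence $0\ra\cN^\vee\ra\cO^{\oplus 8}\ra\cE\ra 0$. The rank two bundle
$\cN$ is globally generated, and if $m=5$ its total Chern class is
$s(\cE)=1+3h+h^2$. A general section then vanishes at a single reduced point
$p$, and gives
$$0\ra\cO\ra\cN\ra\cI_p(3)\ra 0.$$
By Serre duality $\Ext^1(\cI_p(3),\cO)=H^1(\cI_p)^\vee=0$. So this sequence
splits, which is absurd because $\cN$ is locally free.
\end{proof}

\subsection{The monad}

\begin{prop}\label{mixed}
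If $m=4$, there is a non-split exact sequence
$0\ra Q\ra\cE\ra\cE_{q^\perp}\ra 0$, where $q\in S^2V$ has rank two.
\end{prop}

\begin{proof}
On the plane, the wedge product identifies $Q$ with $Q^\vee(1)$. Since
$H^0(Q)=V$, there are vectors $u_i,v_i\in V$ such that the maps in \eqref{monad}
are
$$\alpha=(u_1,\dots,u_4),\qquad \beta(y_1,\dots,y_4)=\sum_iv_i\wedge y_i.$$
The relation $\beta\alpha=0$ holds in $H^0(\wedge^2Q)=\wedge^2V$. It means that
the tensor
$$q=\sum_iv_i\otimes u_i$$
is symmetric.

\emph{The $v_i$ span $V$, and so do the $u_i$.} Suppose that the $v_i$ lie in a
two-dimensional subspace $U$, and let $L=\PP(U)$. Each map $v_i\wedge\bullet$
kills the line subbundle $U\otimes\cO_L/\cO_L(-1)\simeq\cO_L(1)$ of $Q_L$. So
$(\ker\beta)_L$ contains $\cO_L(1)^{\oplus 4}$. Since
$\cE_L=(\ker\beta)_L/\cO_L$, we get $h^0(\cE_L(-1))\ge 4$, whereas uniformity
gives $h^0(\cE_L(-1))=3$. Thus the $v_i$ span $V$. Dualizing \eqref{monad} and
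twisting by $\cO(1)$ gives a monad for $\cF$ in which, up to sign, the $u_i$ and
the $v_i$ are exchanged. So the $u_i$ span $V$ as well.

\emph{The extension.} Acting by $GL_4$ on $Q^{\oplus 4}$, we may now suppose
that $v_1,v_2,v_3$ is a basis of $V$ and that $v_4=0$. Then
$$\operatorname{rk}q=\dim\langle u_1,u_2,u_3\rangle\ge 2.$$
Identify the sum of the first three copies of $Q$ with $V\otimes Q$, by
$(y_1,y_2,y_3)\mapsto\sum_{i\le 3} v_i\otimes y_i$. On this sum $\beta$ is the
wedge product, and on the last copy it is zero. The natural map
$S^2V\otimes\cO\ra V\otimes Q$ has kernel $\CC v^2$ at each point $[v]$, and its
image is killed by the wedge product. Comparing ranks, we get an exact sequence
\begin{equation}\label{universal}
0\ra\cD\ra V\otimes Q\ra\wedge^2Q\ra 0.
\end{equation}
So $\ker\beta=\cD\oplus Q$, and $\cE$ is the quotient of this bundle by the
section $\alpha=(q,u_4)$. Since $q$ has rank at least two, it vanishes nowhere
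as a section of $\cD$, and the quotient of $\cD$ by this section is
$\cE_{q^\perp}$. Projecting to $\cD$ therefore yields
$$0\ra Q\ra\cE\ra\cE_{q^\perp}\ra 0,$$
and this sequence does not split because $\cE$ is indecomposable.

If $q$ had rank three, we could write $u_4=\sum_{i\le 3}a_iu_i$. The
automorphism $y_4\mapsto y_4-\sum_{i\le 3}a_iy_i$ of $Q^{\oplus 4}$ preserves
$\beta$ and replaces $u_4$ by $0$, so $Q$ would be a direct summand of $\cE$.
Hence $q$ has rank two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
Let $\cE$ now be any indecomposable admissible bundle of rank six. We may
suppose that $c\le 3$. If $m\le 2$, Corollary \ref{wedge} gives (1) or (3). If
$m\ge 3$ and $c\le 2$, Proposition \ref{ctwo} gives (2). If $m\ge 3$ and $c=3$,
then by Lemma \ref{plane} we are on the plane, and $m=6$ or $4$. For $m=6$,
Propositions \ref{extremal} and \ref{apolar} give (4). For $m=4$, Proposition
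\ref{mixed} gives (5).
\end{proof}

\section{Examples}

This section is not used in the proof. Matrices of each type are written down in
\cite{MM}; here we verify briefly that all the types occur. This is clear for
the exterior powers of $Q$. Note also that a Dr\'ezet bundle is always
indecomposable. Indeed $h^0(\cE_P)=e+1$, so in a decomposition one of the two
globally generated summands would be trivial, whereas $H^0(\cE_P^\vee)=0$.

\begin{example}[Dr\'ezet bundles on the plane]
By \eqref{universal}, $\cD^\vee(1)$ is a quotient of $Q^{\oplus 3}$, so $\cD$ is
admissible. Next, as in \cite{MM}, take a general skew-symmetric matrix of
linear forms in three variables, of size $2c+1$. It has constant rank $2c$, and
its kernel is generated by the vector of its Pfaffians of order $2c$, which are
linearly independent forms of degree $c$ \cite{BE}. Its image is thus a Dr\'ezet
bundle. For $c=2$ and $c=3$ we obtain case (2) of Theorem \ref{thm45} and case
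(4) of Theorem \ref{thm6}.
\end{example}

\begin{example}[Nets of quadrics]
Let $n=3$, and let $N\subset S^2V$ be a general net. It contains no nonzero
tensor of rank at most two, since these have codimension three. Consider the map
underlying the Toeplitz invariant \cite{To},
$$\tau:\wedge^2N\otimes V^\vee\ra N\otimes V,\qquad
(q\wedge q')\otimes\ell\mapsto q\otimes(\ell\rfloor q')-q'\otimes(\ell\rfloor q).$$
If $N$ is spanned by symmetric matrices $I,B,C$, then
$\ker\tau\simeq\ker(BC-CB)$. When $B$ is diagonal with distinct entries, this
commutator can be any skew-symmetric $4\times4$ matrix. So $\tau$ is injective
for $N$ general.

We claim that for $v\ne 0$, the kernel of
$$S^2V/N\ra(S^2V\otimes V)/(S^3V+N\otimes V),\qquad t\mapsto t\otimes v,$$
is the line spanned by $v^2$. This map is then a matrix of constant rank six
with associated bundle $\cE_{N^\perp}$. Suppose that
$t\otimes v\in T+N\otimes V$ with $T\in S^3V$, and let $\ell_1,\ell_2,\ell_3$ be
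a basis of $v^\perp$. The tensors $t_i=\ell_i\rfloor T$ lie in $N$ and satisfy
$\ell_j\rfloor t_i=\ell_i\rfloor t_j$. Hence $\tau$ kills
$$(t_1\wedge t_2)\otimes\ell_3+(t_2\wedge t_3)\otimes\ell_1
+(t_3\wedge t_1)\otimes\ell_2.$$
So the $t_i$ span at most a line, and we can choose our basis so that
$t_1=t_2=0$. Then $t_3$ is killed by $\ell_1$ and $\ell_2$, so it has rank at
most two and must vanish. Therefore $T\in\CC v^3$ and $t\in\CC v^2+N$, as
claimed.
\end{example}

\begin{example}[The extension]
Let $e_0,e_1,e_2$ be a basis of $V$, and define a monad \eqref{monad} by
$$(u_i)=(e_0,e_1,0,e_2),\qquad (v_i)=(e_0,e_1,e_2,0).$$
Its cohomology $\cE$ has $m=4$, and is a quotient of $\cD\oplus Q$. Exchanging
the last two copies of $Q$ shows that $\cF\simeq\cE$, so $\cE$ is admissible.

Suppose that $\cE$ decomposes. Then it has an indecomposable summand of rank at
most three. This summand or its twisted dual has $c_1\le 1$, so by \eqref{upper}
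and Proposition \ref{small} it is $\cO$, $\cO(1)$ or $Q$. The first two are
excluded because $H^0(\cF(-1))=H^0(\cE(-1))=0$. Since
$\Ext^1(Q,\cO)=\Ext^1(\cO(1),Q)=0$, every morphism $Q\ra\cE$ is induced by a
multiple of the fourth inclusion $Q\ra Q^{\oplus 4}$, and every morphism
$\cE\ra Q$ by a multiple of the third projection. Their composition is zero, so
$Q$ is not a summand either. We obtain case (5) of Theorem \ref{thm6}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} C. Anghel and N. Manolache, \emph{Globally generated vector bundles
on $\PP^n$ with $c_1=3$}, Math. Nachr. \textbf{286} (2013).

\bibitem{At} M. D. Atkinson, \emph{Primitive spaces of matrices of bounded rank.
II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983).

\bibitem{Be} A. A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of
linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite
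free resolutions, and some structure theorems for ideals of codimension $3$},
Amer. J. Math. \textbf{99} (1977).

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low
rank}, Adv. Math. \textbf{70} (1988).

\bibitem{El} Ph. Ellia, \emph{Sur les fibr\'es uniformes de rang $(n+1)$ sur
$\PP^n$}, M\'em. Soc. Math. France \textbf{7} (1982).

\bibitem{EM} Ph. Ellia and P. Menegatti, \emph{Spaces of matrices of constant
rank and uniform vector bundles}, Linear Algebra Appl. \textbf{507} (2016).

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer,
1998.

\bibitem{MM} L. Manivel and R. M. Mir\'o-Roig, \emph{Matrices of linear forms of
constant rank from vector bundles on projective spaces}, arXiv:2304.08055.

\bibitem{MaM1} S. Marchesi and R. M. Mir\'o-Roig, \emph{Uniform Steiner
bundles}, arXiv:2005.08253.

\bibitem{MaM2} S. Marchesi and R. M. Mir\'o-Roig, \emph{Characterization of
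linear spaces of matrices of constant rank from syzygy bundles},
arXiv:2501.15635.

\bibitem{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface},
Princeton University Press, 1966.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on
complex projective spaces}, Birkh\"auser, 1980.

\bibitem{SU} J. C. Sierra and L. Ugaglia, \emph{On globally generated vector
bundles on projective spaces}, J. Pure Appl. Algebra \textbf{213} (2009); part
II, ibid. \textbf{218} (2014).

\bibitem{Sy} J. Sylvester, \emph{On the dimension of spaces of linear
transformations satisfying rank conditions}, Linear Algebra Appl. \textbf{78}
(1986).

\bibitem{To} E. Toeplitz, \emph{Ueber ein Fl\"achennetz zweiter Ordnung}, Math.
Ann. \textbf{11} (1877).

\bibitem{We} R. Westwick, \emph{Spaces of matrices of fixed rank}, Linear and
Multilinear Algebra \textbf{20} (1987).

\end{thebibliography}

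\end{document}
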